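\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\f}{\mathbf{f}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\dist}{dist}

\title[Transversality and similarity at Misiurewicz points]{Transversality and similarity at all Misiurewicz points of unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Siqueira's transversality conjecture for the algebraic correspondences $(y-c)^q=z^p$, for all integers $p>q\ge1$. The case $p\neq2q$ was recently settled by Mandap. We treat the remaining families, the semigroups generated by the maps $\omega z^2+c$ with $\omega^q=1$. It follows that the Multibrot set and the filled Julia set are asymptotically similar about every Misiurewicz point. We also make the similarity quantitative: after multiplication by an explicit constant, the two sets agree in the disk of radius $t$ about that point up to an error $O(t^{1+q/p})$.
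\end{abstract}

\maketitle

\section{Introduction}

Tan Lei \cite{TanLei} proved that near a Misiurewicz parameter the Mandelbrot set looks, under increasing magnification, like the corresponding Julia set. Her proof rests on a transversality theorem of Douady and Hubbard \cite{DH}. Rivera-Letelier \cite{RL} later obtained a rate of convergence, for the polynomials $z^d+c$ and at all semihyperbolic parameters.

Siqueira \cite{Siq} extended Tan Lei's theorem to the multivalued maps $z^{p/q}+c$, with transversality as a hypothesis, and conjectured that the hypothesis always holds. In this paper we complete the proof of the conjecture and establish the similarity with a rate.

\subsection{The unicritical family}
Fix integers $p>q\geq1$, not necessarily coprime. Put $r=p/q$ and
\[
\f_c(z)=\{y\in\C:(y-c)^q=z^p\}.
\]
An \emph{orbit} is a sequence with $z_{j+1}\in\f_c(z_j)$ for all $j$. The \emph{filled Julia set} $K_c$ is the set of points with at least one bounded orbit. The \emph{Multibrot set} is
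\[
M_{p,q}=\{c:0\in K_c\}=\{c:c\in K_c\}.
\]
Following \cite{Siq}, we call $a$ a \emph{Misiurewicz point} if $0$ has exactly one bounded orbit under $\f_a$, and this orbit is eventually periodic but not periodic. We write it as
\begin{equation}\label{orbit}
0=z_0\to z_1=a\to\cdots\to z_{m+1}\to\cdots\to z_{m+n+1}=z_{m+1}\to\cdots,
\end{equation}
where $z_{m+1}$ is the first point of the cycle. Let $\delta_j$ be the derivative at $z_j$ of the branch of $\f_a$ sending $z_j$ to $z_{j+1}$. The multiplier $\lambda=\delta_{m+1}\cdots\delta_{m+n}$ satisfies $|\lambda|>1$; see \cite[Theorem D]{Siq2} or Lemma~\ref{orbifold} below.

\subsection{The transversality condition}
For $c$ near $a$, follow the critical value $c$ along the branches used in \eqref{orbit}. This gives holomorphic functions $F_j(c)$ with $F_j(a)=z_j$. The \emph{transversality condition} asks that
\[
w(c)=F_{m+n+1}(c)-F_{m+1}(c)
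\]
have a simple zero at $a$.

Siqueira proved this for $(p,q)=(4,2)$ and conjectured it for all $p>q>1$ \cite[Section 1.5]{Siq}. Mandap \cite{Man} proved it for coprime pairs, and showed that his argument covers everything except the case
\[
p=2q,\qquad z_{m+n}=-z_m .
\]
Within this case he treated $(m,n)=(2,1)$ and left the rest open \cite[Sections 6 and 7.4]{Man}. Our first theorem settles it.

\begin{thm}[\bf Transversality]\label{A}
For all $p>q\geq 1$, the transversality condition holds at every Misiurewicz point.
\end{thm}

A stronger form is stated as Theorem~\ref{trans}. The use of valuations in such problems goes back to Gleason; see \cite{Ep,Buff}. For $p=2q$ the leading terms in the valuation argument can cancel, and we use two further ideas.

If $4\nmid q$, we show that a failure of transversality makes $a$ unramified at $2$, and then forces $a/2$ or $z_m/2$ to be an algebraic integer. An argument of Kronecker's type, as used for polynomials in \cite{Buff}, puts the orbit on the circle $|z|=2$. There transversality is clear.

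If $q\geq12$, we find a disk or an annulus in which every point has uncountably many bounded orbits. The orbit \eqref{orbit} must avoid it, and this keeps the orbit far enough from $0$ for a direct estimate. The remaining values $q=4,8$ are handled by a congruence.

\subsection{Asymptotic similarity between $M_{p,q}$ and $K_a$}
For a closed set $A$, let $A_t=(A\cap\overline{\D}_t)\cup\partial\D_t$, where $\D_t=\{|z|<t\}$. Let $d_H$ denote the Hausdorff distance. Put
\begin{equation}\label{T}
D_0=1,\qquad D_j=\delta_1\cdots\delta_j,\qquad T=\sum_{j\geq0}\frac1{D_j}.
\end{equation}

\begin{thm}[\bf Similarity with a rate]\label{B}
Let $p>q\ge1$ and let $a$ be any Misiurewicz point. Then $T\neq0$, the sets $M_{p,q}$ and $K_a$ are asymptotically $\lambda$-self-similar about $a$, and
\[
d_H\Big((M_{p,q}-a)_t,\ \big(T^{-1}(K_a-a)\big)_t\Big)=O(t^{1+q/p})\qquad(t\to0).
\]
\end{thm}

This will be restated as Theorem~\ref{sim}. It improves \cite[Theorem 5.2]{Siq} in two ways: transversality is no longer assumed, and the error $o(t)$ becomes a power of $t$. The rate comes from the estimate $d_H(K_c,K_a)=O(|c-a|^{q/p})$ of Theorem~\ref{holder}. For $q=1$, both exponents are those of Rivera-Letelier \cite{RL}.

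\medskip
\noindent{\bf Remark.} We do not claim that the exponent $1+q/p$ is optimal at every Misiurewicz point. Also, one may ask for transversality along every preperiodic critical orbit, however many other bounded orbits $0$ has. Theorem~\ref{trans} gives this except when $p=2q$ and $q$ is a multiple of $4$ that is not a power of $2$. In that case we need $0$ to have at most countably many bounded orbits, and we do not know whether this restriction can be removed.

\section{Preliminaries}

\subsection{Escape}
We write $\f_c^{-1}(A)=\{z:\f_c(z)\cap A\neq\emptyset\}$. Given $a$, fix $R\geq3$ such that $x^r-|a|-1\geq2x$ for all $x\geq R-1$. If $|c-a|\le1$ and $|z|\geq R-1$, every $y\in\f_c(z)$ has $|y|\geq2|z|$. Hence, with $X=\overline{\D}_R$,
\begin{equation}\label{escape}
K_c\subset\D_{R-1},\qquad \f_a^{-1}(X)\subset\D_{R-1},\qquad \f_a^{-1}(\D_{2R})\subset\D_R .
\end{equation}

\begin{lem}\label{basic}
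The set $\{(c,z):z\in K_c\}$ is closed. Each $K_c$ is compact and nonempty, and $\f_c^{-1}(K_c)=K_c$. If $z\notin K_a$, a bounded set meets only finitely many of the sets $\f_a^k(z)$.
\end{lem}

\begin{proof}
For nearby parameters all bounded orbits lie in a common disk, so a diagonal argument gives the first assertion. The set $K_c$ contains the roots of $(z-c)^q=z^p$, and the invariance is immediate from the definition. If $z\notin K_a$, the finitely branching tree of orbit segments from $z$ that stay in $\D_R$ has no infinite path, so it is finite. Outside $\D_R$ the modulus at least doubles at each step.
\end{proof}

\subsection{Preperiodic critical orbits}
A \emph{preperiodic critical orbit} of $\f_a$ is an eventually periodic orbit $(z_j)_{j\geq0}$ with $z_0=0$ and $z_j\neq0$ for $j\geq1$. The orbit of a Misiurewicz point is of this kind, since a return to $0$ would produce a periodic orbit of $0$.

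Let $n$ be the eventual period, and let $m\geq0$ be least such that $z_{j+n}=z_j$ for all $j>m$. Then $z_{m+n}\neq z_m$. Moreover $m\geq1$, because $0$ is the only preimage of $a$.

\subsection{Similarity}
As in \cite{TanLei}, a closed set $A$ is \emph{asymptotically $\lambda$-self-similar about $a$ with limit model $B$} if $(\lambda^k(A-a))_s\to B_s$ as $k\to\infty$, for some $s>0$.

Suppose every point of $A\cap\overline\D_t$ is within $\epsilon$ of $B$, and every point of $B\cap\overline\D_t$ is within $\epsilon$ of $A$. Then $d_H(A_t,B_t)\le\epsilon$, since a segment that leaves $\overline\D_t$ crosses $\partial\D_t$. We use this without further comment.

\section{Transversality}

Let $(z_j)$ be a preperiodic critical orbit of $\f_a$. For $j\geq1$, let $\phi_j$ be the branch of $z^{p/q}$ near $z_j$ with $\phi_j(z_j)=z_{j+1}-a$. Put $f_{j,c}=\phi_j+c$, and define
\[
F_1(c)=c,\qquad F_{j+1}(c)=f_{j,c}(F_j(c)),
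\]
\[
g_c=f_{m,c}\circ\cdots\circ f_{1,c},\qquad h_c=f_{m+n,c}\circ\cdots\circ f_{m+1,c}.
\]
Then $w(c)=h_c(g_c(c))-g_c(c)$, which is the function of \cite[Definition 3.1]{Siq}. The numbers $\delta_j=\phi_j'(z_j)$ and $V_j=F_j'(a)$ satisfy
\begin{equation}\label{rec}
\delta_j=\frac{r(z_{j+1}-a)}{z_j}\neq0,\qquad V_1=1,\qquad V_{j+1}=\delta_jV_j+1 .
\end{equation}

\begin{lem}\label{formula}
The number $\zeta=z_{m+n}/z_m$ satisfies $\zeta^p=1$ and $\zeta\neq1$. We have $w'(a)=0$ if and only if $V_{m+n}=\zeta V_m$. If $|\lambda|>1$, then $w'(a)=(\lambda-1)D_mT$.
\end{lem}

\begin{proof}
The distinct points $z_m$ and $z_{m+n}$ have a common image, so $z_m^p=z_{m+n}^p$. By \eqref{rec}, $\delta_{m+n}=\delta_m/\zeta$, and so $w'(a)=\delta_m(V_{m+n}/\zeta-V_m)$.

Next, $V_{j+1}=D_jT_j$, where $T_j=\sum_{i\le j}1/D_i$. Thus $w'(a)=D_m(\lambda T_{m+n}-T_m)$. If $|\lambda|>1$, the series $T$ converges and $\lambda(T-T_{m+n})=T-T_m$, which gives the last formula.
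\end{proof}

\begin{thm}[\bf Transversality of preperiodic critical orbits]\label{trans}
Let $(z_j)$ be a preperiodic critical orbit of $\f_a$. Then $w'(a)\neq0$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $p\neq2q$ (Mandap \cite{Man});
\item $p=2q$, and either $q$ is a power of $2$ or $4\nmid q$;
\item $p=2q$, $q\geq12$, and $0$ has at most countably many bounded orbits.
\end{enumerate}
\end{thm}

Every $q<12$ falls under (ii), so Theorem~\ref{A} follows. We prove Theorem~\ref{trans} in Section~\ref{proof}, which does not depend on Sections~\ref{julia} and~\ref{multibrot}.

\section{H\"older continuity of the filled Julia set}\label{julia}

In this section and the next, $a$ is a Misiurewicz point. Constants may depend on $a$, $p$ and $q$. Let $\mathcal P=\bigcup_{k\geq1}\f_a^k(0)$ and $S=\mathcal P\cap\D_{2R}$.

\begin{lem}\label{post}
For every $j$ we have $\f_a(z_j)\cap K_a=\{z_{j+1}\}$. The set $S$ is finite, and $0\notin S$.
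\end{lem}

\begin{proof}
An orbit segment from $0$ to a point of $K_a$ extends to a bounded orbit, so it is an initial segment of $(z_j)$. This proves the first assertion. It also shows that $0\notin\mathcal P$, since $0\in K_a$. Apart from the $z_j$, the set $\mathcal P$ consists of finitely many points outside $K_a$ and their forward images. So $S$ is finite by Lemma~\ref{basic}.
\end{proof}

Let $\Gamma$ be the set of pairs $(z,y)$ with $y\in X\setminus S$ and $y\in\f_a(z)$. For such a pair, $z\in X\setminus S$ and $z\neq0$. The branch sending $z$ to $y$ has derivative of modulus $r|z|^{r-1}$.

The next lemma is a variant of the subhyperbolicity theorem of \cite{Siq2}. We include a proof.

\begin{lem}\label{orbifold}
There are a positive continuous function $\sigma$ on $\D_{2R}\setminus S$, numbers $b_s>0$ for $s\in S$, and $\kappa_0<1$, such that $\sigma(z)|z-s|^{1-1/p}\to b_s$ as $z\to s$, and
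\begin{equation}\label{sigma}
\sigma(z)\le\kappa_0\,r|z|^{r-1}\sigma(y)\qquad\text{for }(z,y)\in\Gamma .
\end{equation}
If $s\in S$ and $s'\in\f_a(s)\cap X$, then
\begin{equation}\label{edge}
b_s\le\kappa_0\,(r|s|^{r-1})^{1/p}\,b_{s'} .
\end{equation}
In particular, $|\lambda|>1$.
\end{lem}

\begin{proof}
There is a regular branched covering $\Pi:\D\to\D_{2R}$ with local degree $p$ over $S$ and $1$ elsewhere \cite[Theorem E.1]{Mil}. Let $\sigma(z)|dz|$ be the image of the Poincar\'e metric under $\Pi$. It has the stated behavior at $S$.

All zeros of $\Pi-a$ have order $p$, so $\Pi-a=\theta^p$ with $\theta$ holomorphic on $\D$. The preimages of $\Pi(x)$ under $\f_a$ are the values at $x$ of the $p$ maps $\psi=\omega\theta^q$, where $\omega^p=1$. By \eqref{escape}, $\psi(\D)\subset\D_R$.

Suppose $\psi(x)\in S$. Then $\Pi(x)\in S$ and $\psi(x)\neq0$. Near $x$, therefore, $\psi$ is $\Pi$ followed by a univalent map, and it has local degree $p$. By the monodromy theorem, $\psi=\Pi\circ\tilde\psi$ for some holomorphic $\tilde\psi:\D\to\D$.

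The map $\tilde\psi$ is not onto. So it contracts the Poincar\'e metric strictly at every point, and uniformly on a compact set whose image under $\Pi$ contains $X$. This proves \eqref{sigma}. Letting $(z,y)\to(s,s')$ gives \eqref{edge}. Multiplying \eqref{edge} around the cycle gives $|\lambda|>1$.
\end{proof}

The metric $\sigma$ would only yield the H\"older exponent $1/p$. To reach $1/r$ we weaken its singularities. Put
\[
\tau(z)=\sum_{s\in S}b_s^q\,|z-s|^{1/r-1},
\]
and fix $\kappa\in(\kappa_0,1)$.

\begin{lem}\label{rho}
For $A$ large enough, $\rho=\min(\sigma,A\tau)$ is comparable to $\tau$ on $X\setminus S$, and $\rho(z)\le\kappa\,r|z|^{r-1}\rho(y)$ for all $(z,y)\in\Gamma$.
\end{lem}

\begin{proof}
The first assertion holds because $1/p\le1/r$. For the second, we claim there is a constant $C$ such that every $(z,y)\in\Gamma$ satisfies
\[
\tau(z)\le\kappa\,r|z|^{r-1}\tau(y)\qquad\text{or}\qquad\sigma(z)\le C\,r|z|^{r-1}\tau(y).
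\]
By compactness it suffices to check this near each point $(z_*,y_*)$ of $\overline\Gamma$.

If $z_*\in S$, then $y_*\in S$. By the $q$th power of \eqref{edge}, the ratio $\tau(z)/(r|z|^{r-1}\tau(y))$ tends to a limit at most $\kappa_0^q<\kappa$. So the first inequality holds nearby.

If $z_*\notin S$, then $\sigma(z)$ is bounded near $z_*$, and $|z|^{r-1}\tau(y)$ is bounded below. The lower bound is clear if $z_*\neq0$. If $z_*=0$, it follows from $\tau(y)\geq b_a^q|y-a|^{1/r-1}=b_a^q|z|^{1-r}$. So the second inequality holds nearby.

Take $A\geq C/\kappa$. Then in either case $\rho(z)\le\kappa\,r|z|^{r-1}A\tau(y)$. Combine this with \eqref{sigma}.
\end{proof}

Let $d$ be the distance on $X$ given by the infimum of $\rho$-lengths. We use continuous paths in $X$ that are $C^1$ and avoid $S$ except at finitely many times.

\begin{lem}\label{metric}
There are $C_0,\gamma>0$ such that the following hold for all $y,y'\in X$.
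\begin{enumerate}[label=(\roman*)]
\item $C_0^{-1}|y-y'|\le d(y,y')\le C_0|y-y'|^{1/r}$.
\item For each $z\in\f_a^{-1}(y)$ there is $z'\in\f_a^{-1}(y')$ with $d(z,z')\le\kappa\,d(y,y')$.
\item If $d(y,y')<\gamma\,d(y,a)$, then $y'$ lies in the open disk of center $y$ and radius $|y-a|$. In (ii) one can then take $z'=\psi(y')$, where $\psi$ is the branch of $\f_a^{-1}$ on this disk with $\psi(y)=z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that $\rho$ is bounded below, and integrate $\tau$ along the segment $[y,y']$.

For (ii), lift a path from $y$ to $y'$ to a path starting at $z$. At each passage through $a$ the lift passes through $0$, and we continue with any branch. By Lemma~\ref{rho} the lift is shorter by a factor $\kappa$. Since $\f_a^{-1}(y')$ is finite, (ii) follows.

On the disk in (iii), $\rho$ is at least a constant times $|y-a|^{1/r-1}$. So a path from $y$ that leaves this disk has length at least a constant times $|y-a|^{1/r}$. By (i), this is at least $\gamma\,d(y,a)$ for a suitable $\gamma$. Shorter paths stay in the disk, and $\psi$ lifts them.
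\end{proof}

\begin{thm}[\bf H\"older continuity]\label{holder}
We have $d_H(K_c,K_a)=O(|c-a|^{1/r})$ for $|c-a|\le1$.
\end{thm}

\begin{proof}
Let $H$ be the Hausdorff distance associated with $d$, and let $\epsilon=c-a$. Since $\f_c^{-1}(y)=\f_a^{-1}(y-\epsilon)$, we have $K_c=\f_a^{-1}(K_c-\epsilon)$. All these sets lie in $X$. By Lemma~\ref{metric},
\[
H(K_c,K_a)\le\kappa H(K_c-\epsilon,K_a)\le\kappa H(K_c,K_a)+\kappa C_0|\epsilon|^{1/r}.
\]
Hence $H(K_c,K_a)=O(|\epsilon|^{1/r})$. Finally, $d_H\le C_0H$.
\end{proof}

To produce points of $M_{p,q}$, we also need approximations that depend holomorphically on $c$.

\begin{lem}\label{move}
There is a constant $C$ with the following property. For each $x\in K_a$ and $t\in(0,1]$, there is a holomorphic function $y$ on $\{|c-a|<t\}$ such that $|y(c)-x|\le Ct^{1/r}$, and some $\f_c$-orbit of $y(c)$ contains $0$.
\end{lem}

\begin{proof}
Put $\eta=t^{1/r}$ and $C_1=C_0/(1-\kappa)$. Fix $C_2$ with $\gamma(1-\kappa)C_2>C_1$.

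Pull $a$ back along a long segment of a bounded orbit of $x$, using Lemma~\ref{metric}(ii). This gives an orbit segment $x_0'\to x_1'\to\cdots$ of positive length that ends at $a$ and has $d(x_0',x)\le\eta$. Let $N+1$ be the least positive index with $d(x'_{N+1},a)\le C_2\eta$. Now pull $a$ back along $x_0',\dots,x'_{N+1}$. We obtain
\[
x_0\to\cdots\to x_N=0\to a,\qquad d(x_j,x_j')\le\kappa C_2\eta\quad(0\le j\le N).
\]
Thus $d(x_0,x)\le(1+C_2)\eta$, and $\gamma\,d(x_j,a)>C_1\eta$ for $1\le j\le N$.

Set $y_N\equiv0$. Suppose $j\geq1$, and $y_j$ is holomorphic with values in $\D_{R-1}$ and satisfies $d(y_j(c),x_j)\le\kappa C_1\eta$. Then
\[
d\big(y_j(c)-(c-a),\,x_j\big)\le(\kappa C_1+C_0)\eta=C_1\eta<\gamma\,d(x_j,a).
\]
Let $\psi$ be the branch in Lemma~\ref{metric}(iii) that sends $x_j$ to $x_{j-1}$, and put $y_{j-1}(c)=\psi(y_j(c)-(c-a))$. This function is holomorphic, with values in $\D_{R-1}$. It satisfies $y_j(c)\in\f_c(y_{j-1}(c))$ and $d(y_{j-1}(c),x_{j-1})\le\kappa C_1\eta$. By descending induction we reach $y_0$, and we take $y=y_0$.
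\end{proof}

\section{Self-similarity for the Multibrot set}\label{multibrot}

\begin{thm}[\bf Similarity between the Multibrot and Julia sets]\label{sim}
Let $a$ be a Misiurewicz point. Then $T\neq0$, and there is a closed set $B=\lambda B$ such that, as $t\to0$,
\[
d_H\big((K_a-a)_t,\,B_t\big)=O(t^2),\qquad
d_H\big((M_{p,q}-a)_t,\,(T^{-1}B)_t\big)=O(t^{1+1/r}).
\]
\end{thm}

Taking $t=|\lambda|^{-k}$ and multiplying by $\lambda^k$, we see that $K_a$ and $M_{p,q}$ are asymptotically $\lambda$-self-similar about $a$, with limit models $B$ and $T^{-1}B$. The triangle inequality gives the estimate of Theorem~\ref{B}. The proof follows the scheme of \cite{TanLei}, with the estimates of Section~\ref{julia} in place of continuity.

\begin{proof}
By Theorem~\ref{A} and Lemmas~\ref{formula} and~\ref{orbifold}, $T\neq0$.

\medskip\noindent\emph{Step 1: linearization.}
Let $j\geq1$. By Lemmas~\ref{basic} and~\ref{post}, for $(c,z)$ near $(a,z_j)$, every image of $z$ other than $f_{j,c}(z)$ lies outside $K_c$. So $z\in K_c$ if and only if $f_{j,c}(z)\in K_c$. The same equivalence therefore holds for $g_c$ near $a$, and for $h_c$ near $z_{m+1}$.

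For $c$ near $a$, the map $h_c$ has a repelling fixed point near $z_{m+1}$, with multiplier $\lambda(c)$. By the K\oe nigs theorem with parameters \cite[\S8]{Mil}, there are $\varepsilon>0$ and univalent maps $\chi_c$ on $\D_{4\varepsilon}$, holomorphic in $c$, with
\[
\chi_a(0)=z_{m+1},\qquad\chi_c'(0)=1,\qquad h_c\big(\chi_c(x/\lambda(c))\big)=\chi_c(x).
\]
For $\varepsilon$ small and $c$ near $a$, the set $\chi_c^{-1}(K_c)$ is invariant under $x\mapsto x/\lambda(c)$, and so is its complement in $\D_{4\varepsilon}$. Hence there is a closed set $L_c=\lambda(c)L_c$ with $L_c\cap\D_{4\varepsilon}=\chi_c^{-1}(K_c)$. For $(c,z)$ near $(a,a)$,
\begin{equation}\label{equiv}
z\in K_c\iff\chi_c^{-1}(g_c(z))\in L_c .
\end{equation}
Put $L=L_a$ and $B=D_m^{-1}L$. Since $\chi_a^{-1}(g_a(z))=D_m(z-a)+O(|z-a|^2)$, the first estimate follows from \eqref{equiv}.

Let $u(c)=\chi_c^{-1}(g_c(c))$. By \eqref{equiv}, a parameter $c$ near $a$ lies in $M_{p,q}$ if and only if $u(c)\in L_c$. Moreover,
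\[
w(c)=\chi_c(\lambda(c)u(c))-\chi_c(u(c))=(\lambda(c)-1)u(c)+O(|u(c)|^2).
\]
So Lemma~\ref{formula} gives
\begin{equation}\label{u}
u(c)=D_mT\,(c-a)+O(|c-a|^2).
\end{equation}

We shall use two estimates, valid for small $t$ and $|c-a|\le t$. First, if $|\lambda|^{-k}$ is comparable to $t$, then
\begin{equation}\label{e1}
(\lambda(c)/\lambda)^{k}=1+O(t\log(1/t))=1+O(t^{1/r}).
\end{equation}
Second, since $\chi_c^{-1}(z)$ is holomorphic in $(c,z)$,
\begin{equation}\label{e2}
|x|\le2\varepsilon,\quad z=\chi_a(x)+O(t^{1/r})\quad\Longrightarrow\quad\chi_c^{-1}(z)=x+O(t^{1/r}).
\end{equation}

\medskip\noindent\emph{Step 2: points of $M_{p,q}$ are close to the model.}
Let $c\in M_{p,q}$, with $t=|c-a|>0$ small. Choose $k$ with $\varepsilon/|\lambda|<|\lambda^ku(c)|\le\varepsilon$. By \eqref{u}, $|\lambda|^{-k}$ is comparable to $t$. The point $x=\lambda(c)^ku(c)$ lies in $L_c$, and $|x|\le2\varepsilon$ by \eqref{e1}. Hence $\chi_c(x)\in K_c$.

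By Theorem~\ref{holder}, some $z\in K_a$ satisfies $z=\chi_c(x)+O(t^{1/r})=\chi_a(x)+O(t^{1/r})$. Apply \eqref{e2} with the parameter $a$, and then \eqref{e1}. We get $\dist(\lambda^ku(c),L)=O(t^{1/r})$. Dividing by $\lambda^k$ and using \eqref{u} gives
\[
\dist(c-a,\,T^{-1}B)=O(t^{1+1/r}).
\]

\medskip\noindent\emph{Step 3: points of the model are close to $M_{p,q}$.}
Let $b\in T^{-1}B$ be small and nonzero. Put $t=3|b|$ and $x=D_mTb\in L$. Choose $k$ with $\varepsilon/|\lambda|<|\lambda^kx|\le\varepsilon$, so that $\chi_a(\lambda^kx)\in K_a$. Lemma~\ref{move}, applied to this point, gives a function $y(c)$. By \eqref{e1} and \eqref{e2},
\[
Y(c)=\lambda(c)^{-k}\chi_c^{-1}(y(c))
\]
is holomorphic on $\{|c-a|<t\}$ and equals $x+O(t^{1+1/r})$. Thus
\[
u(c)-Y(c)=D_mT\,(c-a-b)+O(t^{1+1/r}).
\]
Apply Rouch\'e's theorem on the circle $|c-a|=2|b|$. It gives a solution $c$ of $u(c)=Y(c)$, and this solution satisfies $c-a=b+O(t^{1+1/r})$. For this parameter, $h_c^k(g_c(c))=y(c)$, and some orbit of $y(c)$ contains $0$. So $0$ has a periodic orbit, and $c\in M_{p,q}$.

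Steps 2 and 3 prove the second estimate.
\end{proof}

\section{Proof of the transversality}\label{proof}

Throughout this section, $(z_j)$ is a preperiodic critical orbit of $\f_a$, and $\mu_q$ is the group of $q$th roots of unity.

\subsection{Valuations}
Let $\ell$ be a prime. The $\ell$-adic valuation of $\Q$ extends to a real-valued valuation $v$ on any finitely generated field containing $\Q$. We normalize by $v(\ell)=1$. We need two standard facts.

\begin{enumerate}[label=(V\arabic*)]
\item Let $\zeta\neq1$ be a root of unity. If its order is $\ell^k$, then $v(1-\zeta)=1/(\ell^{k-1}(\ell-1))$. Otherwise $v(1-\zeta)=0$.
\item Let $\ell=2$ and $4\nmid q$. Suppose an algebraic integer $a$ is a root of $G\in\Z[\mu_q][c]$, and $v(G'(a))=0$. Then $v$ takes integer values on $\Q(\mu_q,a)^\times$.
\end{enumerate}

To see (V2), complete $\Q(\mu_q,a)$ at $v$. The maximal unramified subextension over $\Q_2$ contains $\mu_q$ and has the same residue field. By Hensel's lemma it contains a root of $G$ with the same residue as $a$. By the uniqueness in Hensel's lemma, this root is $a$.

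\subsection{Reduction to the quadratic case}
The next lemma is due to Mandap \cite[Section 4 and Proposition 6.1]{Man}. We include the short proof.

\begin{lem}\label{mandap}
If $w'(a)=0$, then $p=2q$ and $z_{m+n}=-z_m$.
\end{lem}

\begin{proof}
Let $\ell$ be a prime dividing the numerator of $r$ in lowest terms. Let $v$ be an $\ell$-adic valuation on $\Q(z_1,\dots,z_{m+n})$. We have $v(z_{j+1}-a)=r\,v(z_j)$. If $v(a)<0$, induction gives $v(z_j)=r^{j-1}v(a)$, which is impossible for an orbit with finitely many points. So $v(a)\geq0$, and by induction $v(z_j)\geq0$ for all $j$.

By \eqref{rec}, $v(\delta_j)=v(r)+(r-1)v(z_j)\geq v(r)$. Hence $v(V_j-1)\geq v(r)$ for all $j\geq1$. By Lemma~\ref{formula}, $V_{m+n}=\zeta V_m$, and so $v(1-\zeta)\geq v(r)\geq1$. By (V1), this forces $\ell=2$, $\zeta=-1$ and $v(r)=1$. Since $\ell$ was arbitrary, the numerator of $r$ is $2$. As $r>1$, we get $r=2$.
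\end{proof}

From now on $p=2q$, so that $\f_c(z)=\{\omega z^2+c:\omega\in\mu_q\}$. With $F_0=0$ and suitable $\omega_j\in\mu_q$,
\[
F_{j+1}=\omega_jF_j^2+c\qquad(j\geq0).
\]
The $F_j$ are thus polynomials over $\Z[\mu_q]$. For $j\geq1$, the polynomial $F_j$ has degree $2^{j-1}$ and its leading coefficient is a root of unity. Since $a$ is a root of $F_{m+n+1}-F_{m+1}$, all the $z_j$ are algebraic integers.

\subsection{Preliminary lemmas}

\begin{lem}\label{far}
If $|z_j|>1$ for all $j\geq1$, then $w'(a)\neq0$.
\end{lem}

\begin{proof}
If $|V_j|\geq1$, then $|V_{j+1}|\geq2|z_j||V_j|-1>|V_j|$. Since $V_1=1$, the sequence $|V_j|$ is strictly increasing. So $V_{m+n+1}\neq V_{m+1}$.
\end{proof}

\begin{lem}\label{two}
We have $|z_j|\le2$ for all $j$. If equality holds for one index, it holds for all $j\geq1$.
\end{lem}

\begin{proof}
If $|z_j|>2$ and $|z_j|\geq|a|$, then $|z_{j+1}|\geq(|z_j|-1)|z_j|$, and the orbit tends to infinity. Taking $j=1$ gives $|a|\le2$, and the first assertion follows.

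If $|z_k|=2$, then $2\geq|z_{k+1}|\geq4-|a|$, so $|z_1|=|a|=2$. The same inequality now gives $|z_j|=2$ for all $j\geq1$, by induction.
\end{proof}

\begin{lem}[\bf Divisibility by 2]\label{div}
Suppose $w'(a)=0$. Then $q$ is not a power of $2$. If $4\nmid q$, then $a/2$ or $z_m/2$ is an algebraic integer.
\end{lem}

\begin{proof}
By Lemmas~\ref{formula} and~\ref{mandap}, $z_{m+n}=-z_m$ and $V_{m+n}=-V_m$. Put
\[
P=F_{m-1},\qquad Q=F_{m+n-1},\qquad\alpha=\omega_{m-1},\qquad\beta=\omega_{m+n-1},
\]
and let $x=P(a)$ and $y=Q(a)$. Then $z_m=\alpha x^2+a$ and $-z_m=\beta y^2+a$. Therefore
\begin{equation}\label{pm}
\alpha x^2+\beta y^2=-2a,\qquad\alpha x^2-\beta y^2=2z_m .
\end{equation}
Moreover, $a$ is a root of
\[
G=\tfrac12(F_m+F_{m+n})'=1+\alpha PP'+\beta QQ'\in\Z[\mu_q][c].
\]

Let $v$ be any $2$-adic valuation on $\Q(\mu_q,a)$, and let $\mathfrak p$ be the maximal ideal of its valuation ring. If $m=1$, then $P=0$, and $y\in\mathfrak p$ by \eqref{pm}. This gives $G(a)\equiv1\pmod{\mathfrak p}$, a contradiction. So $m\geq2$.

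For $j\geq1$ we have $F_j'\equiv1$ modulo $2\Z[\mu_q][c]$. Modulo the same ideal, therefore,
\[
G\equiv1+\alpha P+\beta Q,\qquad G'\equiv\alpha+\beta .
\]
Suppose $\alpha\equiv\beta\pmod{\mathfrak p}$. Then \eqref{pm} gives $(x+y)^2\in\mathfrak p$. Hence $G(a)\equiv1+\alpha(x+y)\equiv1\pmod{\mathfrak p}$, again a contradiction. So $\alpha\not\equiv\beta\pmod{\mathfrak p}$. By (V1), $q$ is not a power of $2$. We have also shown that $v(G'(a))=0$.

Now let $4\nmid q$. By (V2), $v$ takes integer values. We can write $\beta/\alpha=\pm\eta^2$ with $\eta\in\mu_q$, and the sign and $\eta$ do not depend on $v$. By \eqref{pm},
\[
(x-\eta y)^2\equiv x^2\pm\eta^2y^2\equiv0\pmod2 .
\]
Since $v$ takes integer values, $v(x-\eta y)\geq1$. Then also $v(x+\eta y)\geq1$, and so
\[
v(x^2-\eta^2y^2)\geq2 .
\]
By \eqref{pm}, $\alpha(x^2-\eta^2y^2)$ equals $2z_m$ if the sign is $+$, and $-2a$ if the sign is $-$. Hence either $v(z_m)\geq1$ for every $2$-adic $v$, or $v(a)\geq1$ for every $2$-adic $v$. Both numbers are algebraic integers, so the lemma follows.
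\end{proof}

\begin{lem}[\bf Forced branching]\label{branch}
Suppose $q\geq12$, and $0$ has at most countably many bounded orbits under $\f_a$. Then $|z_j|>\sqrt3$ for all $j\geq1$.
\end{lem}

\begin{proof}
Put $s=|a|$, so that $0<s\le2$. Let $z\neq0$ and $t=|z|^2$. The images of $z$ are the points $(a/s)(s-te^{i\vartheta})$, where $\vartheta$ runs over $q$ equally spaced angles. Their moduli are
\[
N(\vartheta)=|s-te^{i\vartheta}|=|t-se^{i\vartheta}|.
\]
The function $N$ is even and increasing on $[0,\pi]$. By the second expression, it is $2$-Lipschitz. Also
\[
N(\pi/6)^2=s^2+t^2-\sqrt3\,st .
\]
Since $q\geq12$, every closed interval of length $\pi/6$ contains one of the $q$ angles, and $[-\pi/6,\pi/6]$ contains at least two.

Suppose first that $s\le\sqrt3$. If $0<|z|\le s$, then $t\le\sqrt3\,s$, so $N(\pi/6)\le s$. Thus every nonzero point of $\overline\D_s$ has at least two images in $\overline\D_s$. Since $0$ maps to the nonzero point $a\in\overline\D_s$, it has uncountably many bounded orbits. This is excluded, so $\sqrt3<s\le2$.

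We claim that every point $z$ of the annulus
\[
\mathcal A=\{1/\sqrt3\le|z|\le\sqrt3\}
\]
has at least two images in $\mathcal A$. Here $(s,t)\in[\sqrt3,2]\times[\tfrac13,3]$. At the corners of this rectangle, the convex function $s^2+t^2-\sqrt3\,st$ takes the values
\[
\tfrac{19}{9},\qquad3,\qquad\tfrac{37}{9}-\tfrac{2}{\sqrt3},\qquad13-6\sqrt3 .
\]
All four are at most $3$, so $N(\pi/6)\le\sqrt3$.

If $N(0)\geq1/\sqrt3$, two angles in $[-\pi/6,\pi/6]$ give the required images. Otherwise, note that $N(\pi)=s+t>\sqrt3$. So $N$ takes values in $[1/\sqrt3,\sqrt3]$ on an interval $I\subset(0,\pi)$ of length at least
\[
\tfrac12\big(\sqrt3-1/\sqrt3\big)=1/\sqrt3>\pi/6 .
\]
Each of $I$ and $-I$ contains one of the angles. This proves the claim.

Every point of $\mathcal A$ therefore has uncountably many bounded orbits, so no $z_j$ lies in $\mathcal A$. We know that $|z_1|>\sqrt3$. If $|z_j|>\sqrt3$, then $|z_{j+1}|>3-2=1$. Since $z_{j+1}\notin\mathcal A$, it follows that $|z_{j+1}|>\sqrt3$.
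\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{trans}]
Case (i) is Lemma~\ref{mandap}. Case (iii) follows from Lemmas~\ref{branch} and~\ref{far}.

In case (ii), suppose $w'(a)=0$. By Lemma~\ref{div}, $q$ is not a power of $2$. So $4\nmid q$, and $z_k/2$ is a nonzero algebraic integer for $k=1$ or $k=m$.

Every automorphism of $\overline\Q$ carries $(z_j)$ to a preperiodic critical orbit for another parameter of the same family. By Lemma~\ref{two}, all conjugates of $z_k/2$ have modulus at most $1$. Their product is a nonzero integer, so they all have modulus $1$. In particular $|z_k|=2$. By Lemma~\ref{two} again, $|z_j|=2$ for all $j\geq1$. Lemma~\ref{far} now gives $w'(a)\neq0$, a contradiction.
\end{proof}

\end{document}
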